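\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\calA{\mathcal A}
\newcommand\calB{\mathcal B}
\newcommand\calD{\mathcal D}
\newcommand\calE{\mathcal E}
\newcommand\calH{\mathcal H}
\newcommand\calT{\mathcal T}
\newcommand\calV{\mathcal V}
\newcommand\calW{\mathcal W}
\newcommand\Cdg{\mathcal C_{\mathrm{dg}}}
\newcommand\bfL{\mathbf L}
\newcommand\ox{\otimes}
\newcommand\Lox{\overset{\mathbf L}{\otimes}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\Gr{{\textstyle\int_I}}
\newcommand\sd{\leadsto}
\newcommand\both{\leftrightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
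\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Standard derived equivalences without flatness]{Standard derived equivalences of diagrams of dg categories without flatness, and the symmetry problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asashiba and Pan characterized standard derived equivalences between colax functors from a small category $I$ to dg categories over a commutative ring $\kk$, and glued them to derived equivalences of Grothendieck constructions. Both of their theorems assume flatness over $\kk$. We prove both without this assumption. We then answer their question whether standard derived equivalence is a symmetric relation. For every non-empty $I$ and non-zero $\kk$ it is neither symmetric nor transitive, even on flat colax functors. On pseudofunctors it is symmetric if and only if $\kk$ is von Neumann regular. Nevertheless, every zigzag chain of standard derived equivalences can be replaced by one of length two, and the existence of such a chain is characterized by tilting colax functors. Finally, we show that the gluing theorem fails for derived equivalences that are not standard.
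\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a commutative ring $\kk$ and fix a small category $I$. The Morita theories of Rickard \cite{Ri} and Keller \cite{Ke} describe derived equivalences of rings and of dg categories by tilting objects. Asashiba \cite{As1,As2} extended the former to diagrams of linear categories, formulated as colax functors $X$ on $I$. He proved, under a flatness assumption, that derived equivalent diagrams have derived equivalent Grothendieck constructions $\Gr X$. When $I$ is a group, $\Gr X$ is the orbit category; standard equivalences in this case were studied by Volkov and Zvonareva \cite{VZ}.

Asashiba and Pan \cite{AP} carried this theory over to colax functors $X,X'$ from $I$ to small dg categories. They considered the following conditions, whose terms are recalled in Sections 2 and 3.
\begin{enumerate}
\item For some $X'$-$X$-bimodule $Z$, the $1$-morphism $-\Lox_{X'}Z\colon\calD(X')\to\calD(X)$ is an equivalence.
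\item For some $1$-morphism $(F,\psi)\colon\Cdg(X')\to\Cdg(X)$, the derived $1$-morphism $\bfL(F,\psi)$ is an equivalence.
\item For some tilting colax functor $T$ for $X$, there is a quasi-equivalence $X'$-$T$-bimodule.
\item For some tilting colax functor $T$ for $X$, there are $1$-morphisms $\Cdg(X')\to\Cdg(T)\to\Cdg(X)$ whose derived $1$-morphisms are both equivalences.
\end{enumerate}
An equivalence as in (1) is a \emph{standard derived equivalence}, and we write $X'\sd X$ if one exists. Their main results are as follows.

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{AP}}]
One has $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ provided that $X$ and $X'$ are $\kk$-flat. If $X$ is $\kk$-flat and $X'\sd X$, then $\Gr X'$ and $\Gr X$ are derived equivalent.
\end{thm}

Our first two results remove the flatness assumptions.\footnote{All references to \cite{AP} are to the version of December 2025. The abstract of an earlier version (OCAMI preprint 22-13) announced a characterization without flatness; the later version assumes it.}

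\begin{thm}[Theorem \ref{thm:char} in the text]\label{A}
Conditions $(1)$--$(4)$ are equivalent for all colax functors $X$ and $X'$.
\end{thm}

\begin{thm}[Theorem \ref{thm:glue} in the text]\label{B}
Let $Z$ be an $X'$-$X$-bimodule all of whose components $Z(i)$ induce derived equivalences. Then $Z$ induces a standard derived equivalence if and only if the glued bimodule $\Gr Z$ induces an equivalence $\calD(\Gr X')\to\calD(\Gr X)$. In particular, $X'\sd X$ always implies that $\Gr X'$ and $\Gr X$ are derived equivalent.
\end{thm}

Asashiba and Pan leave open whether $\sd$ is symmetric, and the problem at the end of \cite[Section 9]{AP} asks for conditions under which it is. They therefore also consider zigzag chains of standard derived equivalences. We write $X'\approx X$ if such a chain exists, so that $\approx$ is the equivalence relation generated by $\sd$. We write $X'\both X$ if both $X'\sd X$ and $X\sd X'$. It turns out that two steps are always enough. In the next statement a \emph{trivial fibration} is a strict $1$-morphism consisting of surjective quasi-equivalences.

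\begin{thm}[Theorem \ref{thm:zigzag} in the text]\label{C}
The following are equivalent.
\begin{enumerate}
\item[(a)] $X'\approx X$.
\item[(b)] There are trivial fibrations $X'\leftarrow Y\to T$ with $T$ a tilting colax functor for $X$.
\item[(c)] There is a colax functor $Y$ with $X'\both Y\both X$.
\end{enumerate}
\end{thm}

The bound two is optimal. This is part of our answer to the symmetry problem.

\begin{thm}[Theorems \ref{thm:cof}, \ref{thm:pseudo} and \ref{thm:sharp} in the text]\label{D}
Assume that $I$ is non-empty and $\kk\ne0$.
\begin{enumerate}
\item[(a)] The relation $\sd$ is neither symmetric nor transitive, even on $\kk$-flat colax functors.
\item[(b)] If $X'\approx X$, where $X$ is a pseudofunctor and one of $X,X'$ is $\kk$-flat, then $X'\sd X$.
\item[(c)] On pseudofunctors, $\sd$ is symmetric if and only if it is transitive, if and only if $\kk$ is von Neumann regular.
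\item[(d)] Every colax functor $X$ admits a trivial fibration $QX\to X$ such that $QX\both X'$ for all $X'\approx X$.
\end{enumerate}
\end{thm}

We make three remarks. First, the argument for $(4)\Rightarrow(1)$ in \cite{AP} composes two standard derived equivalences without using that the middle term is tilting. By Theorem \ref{D}(a), this is not possible for general colax functors, even over a field. Our proof uses the tilting property instead of flatness: the tautological bimodule of a tilting subcategory is automatically homotopically flat over that subcategory.

Second, the results have content for single dg categories. There Theorem \ref{A} removes flatness from \cite[Theorem 8.2]{Ke}, if a quasi-equivalence is understood to be given by one bimodule. On the other hand, Example \ref{exm:nonflat} shows that the symmetry for dg categories quoted in the introduction of \cite{AP} needs a hypothesis.

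Third, standardness cannot be dropped from the gluing theorem, in contrast with the linear case in \cite{As2}. Counterexamples exist over every field, and for actions of the group of order two.

Sections 2 and 3 fix notation and develop the calculus of bimodules that we need. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 4, 5 and 6. Section 7 contains the positive results on symmetry, and Section 8 the counterexamples. We do not use the main theorems of \cite{AP}.

\section{Preliminaries}

In this section we fix notation for dg categories and colax functors, mostly following \cite{AP}. Dg categories are small, except for categories of modules.

\subsection{Dg categories}
For a dg category $\calA$, let $\Cdg(\calA)$ be the dg category of right dg modules, with morphism complexes $\Hom_\calA$. Let $\calH(\calA)$ and $\calD(\calA)$ be the homotopy category and the derived category, and $\per\calA\subseteq\calD(\calA)$ the subcategory of compact objects. Put $x^\wedge=\calA(-,x)$. We abbreviate homotopically projective and homotopically flat to \emph{h-projective} and \emph{h-flat}. The h-projective modules form a thick subcategory of $\calH(\calA)$ equivalent to $\calD(\calA)$. A \emph{resolution} of $N$ is a quasi-isomorphism $p\to N$ with $p$ h-projective. We call $\calA$ \emph{$\kk$-flat} if its morphism complexes are h-flat over $\kk$.

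A $\calB$-$\calA$-bimodule is a dg functor $Z\colon\calA\op\ox\calB\to\Cdg(\kk)$. We treat $z\in Z(x,y)$ as an arrow from $x$ to $y$ and write the actions as $gzf$. By definition $N\Lox_\calB Z=p\ox_\calB Z$ for a resolution $p\to N$. The following facts require no flatness \cite[4.2, 5.3, 6.1]{Ke}.
\begin{enumerate}
\item[(K1)] $-\Lox_\calB Z$ is an equivalence if and only if the modules $Z(-,y)$ form a set of compact generators of $\calD(\calA)$ and all the maps
\[
H^n\calB(y,y')\to\calD(\calA)(Z(-,y),Z(-,y')[n])
\]
are bijective.
\item[(K2)] A morphism between coproduct-preserving triangle functors on $\calD(\calA)$ is invertible if it is invertible on a set of compact generators.
\item[(K3)] The thick closure of any set of compact generators of $\calD(\calA)$ is $\per\calA$.
\end{enumerate}

For a dg functor $F$, let $F^*$ be restriction of modules and $F_!$ its left adjoint. The functor $F_!$ preserves h-projective modules and sends $x^\wedge$ to $(Fx)^\wedge$. We call $F$ a \emph{Morita functor} if $\bfL F_!$ is an equivalence; its quasi-inverse is then $F^*$. Quasi-equivalences are Morita functors, and Morita functors have the two-out-of-three property.

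A \emph{tilting dg subcategory} for $\calA$ is a small full dg subcategory $\calW\subseteq\Cdg(\calA)$ whose objects are h-projective and form a set of compact generators. By (K1), the bimodule $(x,w)\mapsto w(x)$ then gives an equivalence $\calD(\calW)\to\calD(\calA)$. It follows that a full dg subcategory $\calT\subseteq\calW$ is again tilting if and only if its inclusion into $\calW$ is a Morita functor.

\subsection{Colax functors}
A \emph{colax functor} $X$ consists of dg categories $X(i)$ for the objects $i$ of $I$, dg functors $X(a)\colon X(i)\to X(j)$ for $a\colon i\to j$, and dg natural transformations
\[
\eta\colon X(1_i)\Rightarrow1,\qquad\theta_{b,a}\colon X(ba)\Rightarrow X(b)X(a).
\]
The components of dg natural transformations are $0$-cocycles. We write $ax$ and $a(f)$ for the values of $X(a)$, and use the letters $\eta,\theta$ for all colax functors. The axioms are
\[
a(\eta)\,\theta_{a,1_i}=1=\eta\,\theta_{1_j,a},\qquad
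c(\theta_{b,a})\,\theta_{c,ba}=\theta_{c,b}\,\theta_{cb,a}.
\]
We call $X$ a \emph{pseudofunctor} if all $\eta$ and $\theta$ are invertible, and \emph{$\kk$-flat} if all $X(i)$ are $\kk$-flat.

A \emph{$1$-morphism} $F=(F,\psi)\colon Y\to X$ consists of dg functors $F(i)\colon Y(i)\to X(i)$ and dg natural transformations $\psi_a\colon aFy\to F(ay)$ such that
\begin{equation}\label{eq:1mor}
F(\eta)\,\psi_{1_i}=\eta,\qquad F(\theta_{b,a})\,\psi_{ba}=\psi_b\,b(\psi_a)\,\theta_{b,a}.
\end{equation}
It is \emph{equivariant} if all $\psi_a$ are invertible, and \emph{strict} if they are identities.

\begin{dfn}
A \emph{Morita morphism} is an equivariant $1$-morphism whose components are Morita functors. A \emph{trivial fibration} is a strict $1$-morphism whose components are surjective on objects and are surjective quasi-isomorphisms on morphism complexes.
\end{dfn}

The dg categories $\Cdg(X(i))$ and the functors $a_!:=X(a)_!$ form a colax functor $\Cdg(X)$. Likewise the $\calD(X(i))$ and $\bfL a_!$ form a colax functor $\calD(X)$ with values in triangulated categories \cite[Section 7]{AP}. One calls $X$ and $X'$ \emph{derived equivalent} if $\calD(X)$ and $\calD(X')$ are equivalent colax functors. We choose the representable modules pairwise distinct, and choose the left adjoints $a_!$ so that $a_!x^\wedge=(ax)^\wedge$. Then the Yoneda embedding is a strict inclusion $X\subseteq\Cdg(X)$.

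A \emph{tilting colax functor} for $X$ is a colax functor $T$ with an equivariant $1$-morphism $T\to\Cdg(X)$ whose components are inclusions of tilting dg subcategories.

\begin{dfn}
A \emph{perfect hull} $P$ of $X$ is a family of tilting dg subcategories $P(i)\subseteq\Cdg(X(i))$ that is stable under all $a_!$, such that $P(i)$ contains $X(i)$ and meets every isomorphism class of $\per X(i)$.
\end{dfn}

The functors $a_!$ preserve compact h-projective modules. So perfect hulls exist: choose representatives and close under the $a_!$. For the same reason each tilting colax functor $T$ lies in some perfect hull $P$. The inclusions $X\to P$ and $T\to P$ are Morita morphisms.

\section{Bimodules over colax functors}

In this section we describe the bimodules of \cite{AP} by elements, and show that standardness is compatible with restriction and with suitable tensor products.

\begin{dfn}\label{dfn:bimod}
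An \emph{$X'$-$X$-bimodule} $Z$ consists of $X'(i)$-$X(i)$-bimodules $Z(i)$ and, for each $a\colon i\to j$, chain maps
\[
Z(i)(x,x')\to Z(j)(ax,ax'),\qquad z\mapsto a(z),
\]
such that $a(gzf)=a(g)a(z)a(f)$ and
\begin{equation}\label{eq:bimod}
\eta\cdot1_i(z)=z\cdot\eta,\qquad\theta_{b,a}\cdot(ba)(z)=b(a(z))\cdot\theta_{b,a}.
\end{equation}
\end{dfn}

This agrees with \cite[Section 9]{AP}. Indeed, by adjunction the maps $z\mapsto a(z)$ amount to morphisms $a_!Z(i)(-,x')\to Z(j)(-,ax')$ natural in $x'$, hence to dg natural transformations $a_!(N\ox Z(i))\to a_!N\ox Z(j)$. In \cite{AP} these are required to make $-\ox_{X'}Z$ a $1$-morphism $\Cdg(X')\to\Cdg(X)$. As all functors involved are tensor functors, \eqref{eq:1mor} can be tested on representable modules, where it reads \eqref{eq:bimod}.

Let $(F,\psi)\colon\Cdg(X')\to\Cdg(X)$ be any $1$-morphism. Its derived $1$-morphism $\bfL(F,\psi)$ sends an h-projective module $p$ to $Fp$. Its structure morphism at $p$ is
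\begin{equation}\label{eq:Lpsi}
a_!q\longrightarrow a_!Fp\xrightarrow{\ \psi_a\ }F(a_!p),
\end{equation}
where $q\to Fp$ is a resolution. By a lemma of Asashiba \cite{As1}, quoted as \cite[Lemma 8.2]{AP}, $\bfL(F,\psi)$ is an equivalence if and only if all $\bfL F(i)$ are equivalences and all morphisms \eqref{eq:Lpsi} are invertible in the derived categories.

We call $Z$ \emph{standard} if $-\Lox_{X'}Z:=\bfL(-\ox_{X'}Z)$ is an equivalence. For a morphism $\pi\colon p\to Z(i)(-,x')$, let
\[
\pi^a\colon a_!p\to Z(j)(-,ax')
\]
be adjoint to the composite $p\to Z(i)(-,x')\to Z(j)(a-,ax')$. By (K2), $Z$ is standard if and only if the following two conditions hold.
\begin{enumerate}
\item[(S1)] Each $-\Lox_{X'(i)}Z(i)$ is an equivalence.
\item[(S2)] For all $a\colon i\to j$, all $x'\in X'(i)$, and one (equivalently, every) resolution $\pi$ of $Z(i)(-,x')$, the morphism $\pi^a$ is a quasi-isomorphism.
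\end{enumerate}
A standard $Z$ is a \emph{quasi-equivalence bimodule} if, up to isomorphism in $\calD(X(i))$, the modules $Z(i)(-,x')$ are exactly the representable ones. An example is the \emph{regular} $X$-$X$-bimodule, formed by the morphism complexes of the $X(i)$.

Let $Z$ be an $X'$-$X$-bimodule, $(F,\psi)\colon Y'\to X'$ a $1$-morphism, and $(G,\rho)\colon Y\to X$ an equivariant $1$-morphism. The \emph{restriction} ${}_FZ_G$ has components $Z(i)(G-,F-)$ and structure maps $z\mapsto\psi_a\,a(z)\,\rho_a^{-1}$. It is a $Y'$-$Y$-bimodule, because \eqref{eq:1mor} and \eqref{eq:bimod} give $F(\eta)\psi_{1_i}1_i(z)\rho_{1_i}^{-1}=zG(\eta)$ and
\[
F(\theta)\,\psi_{ba}\,(ba)(z)\,\rho_{ba}^{-1}
=\psi_b\,b(\psi_a)\,b(a(z))\,\theta\,\rho_{ba}^{-1}
=\psi_b\,b\bigl(\psi_a\,a(z)\,\rho_a^{-1}\bigr)\,\rho_b^{-1}\,G(\theta).
\]
The construction applies also to the regular bimodule of $\Cdg(X)$.

\begin{lem}\label{lem:res}
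If $F$ and $G$ are Morita morphisms, then $Z$ is standard if and only if ${}_FZ_G$ is standard.
\end{lem}

\begin{proof}
At each $i$ we have $-\Lox{}_FZ_G\cong G^*\circ(-\Lox Z)\circ\bfL F_!$. This settles (S1). For (S2) we may treat $F$ and $G$ one at a time.

As $\psi_a$ is invertible, (S2) for ${}_FZ$ says that the structure morphisms of $-\Lox Z$ are invertible on the modules $(Fy')^\wedge$. These are compact generators. By (K2), this is equivalent to (S2) for $Z$.

Since $G(i)$ is a Morita functor, a morphism $p\to G^*N$ with $p$ h-projective is a quasi-isomorphism if and only if its adjoint $G_!p\to N$ is one. So a resolution $\pi\colon p\to Z(i)(G-,x')$ is adjoint to a resolution $\tau\colon G_!p\to Z(i)(-,x')$. Under the isomorphism $a_!G_!p\cong G_!a_!p$ given by $\rho_a$, the adjoint of $\pi^a$ is $\tau^a$. Hence $\pi^a$ is a quasi-isomorphism if and only if $\tau^a$ is.
\end{proof}

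\begin{cor}\label{cor:cospan}
If there are Morita morphisms $Y'\to W\leftarrow Y$, then $Y'\both Y$. In particular, this holds if there is a Morita morphism between $Y'$ and $Y$.
\end{cor}

\begin{proof}
Restrict the regular bimodule of $W$ in the two possible ways.
\end{proof}

\begin{lem}\label{lem:ext}
Let $Z$ be a standard $X'$-$X$-bimodule, and let $P',P$ be perfect hulls of $X',X$. Then
\[
\widetilde Z(i)(p,p'):=\Hom_{X(i)}(p,\ p'\ox_{X'(i)}Z(i))
\]
defines a quasi-equivalence $P'$-$P$-bimodule.
\end{lem}

\begin{proof}
The bimodule $\widetilde Z$ is the restriction of the regular bimodule of $\Cdg(X)$ along $-\ox_{X'}Z\colon P'\to\Cdg(X)$ and the inclusion of $P$. Its restriction to $X'$ and $X$ is isomorphic to $Z$. So it is standard by Lemma \ref{lem:res}. A resolution $p\to p'\ox Z(i)$ with $p\in P(i)$ induces a quasi-isomorphism $P(i)(-,p)\to\widetilde Z(i)(-,p')$, because all objects of $P(i)$ are h-projective. Every $p'$ and every $p$ occurs in such a resolution, since $-\Lox Z(i)$ restricts to an equivalence $\per X'(i)\to\per X(i)$.
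\end{proof}

Let $E$ be an $X''$-$X'$-bimodule and $Z$ an $X'$-$X$-bimodule. The components $E(i)\ox_{X'(i)}Z(i)$ and the maps $a(e\ox z)=a(e)\ox a(z)$ define an $X''$-$X$-bimodule $E\ox_{X'}Z$. To check \eqref{eq:bimod}, move $\eta$ and $\theta$ across the tensor sign.

\begin{lem}\label{lem:tensor}
Assume that $E$ and $Z$ are standard, and that each functor $-\ox_{X'(i)}Z(i)$ preserves quasi-isomorphisms. Then $E\ox_{X'}Z$ is standard.
\end{lem}

\begin{proof}
By assumption $-\Lox(E(i)\ox Z(i))\cong(-\Lox E(i))\Lox Z(i)$, which gives (S1). Take resolutions $\pi\colon p\to E(i)(-,x'')$ and $\tau\colon q\to p\ox Z(i)$. Then $\sigma:=(\pi\ox1)\tau$ is a resolution of $E(i)(-,x'')\ox Z(i)$, and $\sigma^a$ is the composite
\[
a_!q\to a_!(p\ox Z(i))\to a_!p\ox Z(j)\xrightarrow{\ \pi^a\ox1\ }E(j)(-,ax'')\ox Z(j).
\]
The first two arrows compose to \eqref{eq:Lpsi} for $Z$, which is a quasi-isomorphism. The last one is a quasi-isomorphism by (S2) for $E$ and the assumption.
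\end{proof}

\section{Characterizations of standard derived equivalences}

In this section we prove Theorem \ref{A}. The following lemma takes the place of flatness over $\kk$.

\begin{lem}\label{lem:key}
Let $T$ be a tilting colax functor for $X$, and let $M$ be the $T$-$X$-bimodule with $M(i)(x,t)=\Hom_{X(i)}(x^\wedge,t)$. Then $M$ is standard, and each functor $-\ox_{T(i)}M(i)$ preserves quasi-isomorphisms.
\end{lem}

\begin{proof}
The bimodule $M$ is a restriction of the regular bimodule of a perfect hull containing $T$. So it is standard by Lemma \ref{lem:res}.

The assignment $p\mapsto\Hom_{X(i)}(p,-)|_{T(i)}$ induces a contravariant triangle functor from $\calH(X(i))$ to the homotopy category of left $T(i)$-modules. The objects that it sends to h-flat modules form a thick subcategory of $\calH(X(i))$. This subcategory contains $T(i)$, whose objects are sent to representable modules. By (K3), $x^\wedge$ lies in the thick closure of $T(i)$ in $\calD(X(i))$. Since $x^\wedge$ and the objects of $T(i)$ are h-projective, the same is true in $\calH(X(i))$. Hence the left module $M(i)(x,-)$ is h-flat for every $x$.
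\end{proof}

\begin{thm}\label{thm:char}
For any colax functors $X$ and $X'$, conditions $(1)$--$(4)$ of the introduction are equivalent.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take $(F,\psi)=-\ox_{X'}Z$.

$(2)\Rightarrow(1)$. Restrict the regular bimodule of $\Cdg(X)$ along $F|_{X'}$ and the inclusion of $X$. We get a bimodule $Z$ with $Z(i)(-,x')\cong F(i)(x'^\wedge)=\bfL F(i)(x'^\wedge)$. These modules are compact generators, and the maps in (K1) are those induced by the equivalence $\bfL F(i)$. So (S1) holds. For a resolution $\pi$ of $Z(i)(-,x')$, the morphism $\pi^a$ is \eqref{eq:Lpsi} at $x'^\wedge$. So (S2) holds.

$(1)\Rightarrow(3)$. This is Keller's lifting construction \cite[Section 7]{Ke}, as used in \cite{AP}. Keep the notation of Lemma \ref{lem:ext}. Let $T(i)\subseteq P(i)$ consist of the objects isomorphic in $\calD(X(i))$ to some $Z(i)(-,x')$. These subcategories are tilting by (S1), and stable under the $a_!$ by (S2). The restriction $E$ of $\widetilde Z$ to $X'$ and $T$ is standard by Lemma \ref{lem:res}. A resolution $t\to Z(i)(-,x')$ with $t\in T(i)$ induces a quasi-isomorphism $T(i)(-,t)\to E(i)(-,x')$, and every $t$ and every $x'$ occurs in one. Thus $E$ is a quasi-equivalence bimodule.

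$(3)\Rightarrow(4)$. Tensor with the given bimodule and with the bimodule $M$ of Lemma \ref{lem:key}.

$(4)\Rightarrow(1)$. By $(2)\Rightarrow(1)$ for the pair $X',T$, there is a standard $X'$-$T$-bimodule $E$. By Lemmas \ref{lem:key} and \ref{lem:tensor}, $E\ox_TM$ is a standard $X'$-$X$-bimodule.
\end{proof}

\section{Derived equivalences of Grothendieck constructions}

In this section we prove Theorem \ref{B}. The computation of morphisms below is the precovering argument of \cite{As2,AP}, applied directly to a bimodule.

The dg category $\Gr X$ has objects ${}_ix$ with $x\in X(i)$, and morphism complexes
\[
(\Gr X)({}_ix,{}_jy)=\bigoplus_{a\in I(i,j)}X(j)(ax,y).
\]
If $f$ and $g$ lie in the summands indexed by $a$ and $b$, then $g\circ f=g\,b(f)\,\theta_{b,a}$, in the summand indexed by $ba$. There are dg functors $\iota_i\colon X(i)\to\Gr X$ with $\iota_ix={}_ix$ and $\iota_i(u)=u\eta$, in the summand indexed by $1_i$. The axioms of a colax functor give
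\begin{equation}\label{eq:iota}
\iota_j(v)\circ f\circ\iota_i(u)=v\,f\,a(u)\qquad\text{for }f\in X(j)(ax,y).
\end{equation}

Let $Z$ be an $X'$-$X$-bimodule. Form the dg category obtained from the disjoint union of $X(i)$ and $X'(i)$ by taking $Z(i)(x,x')$ as the complex of morphisms from $x$ to $x'$. Definition \ref{dfn:bimod} says precisely that these dg categories form a colax functor extending $X$ and $X'$. Its Grothendieck construction yields a $\Gr X'$-$\Gr X$-bimodule
\[
(\Gr Z)({}_ix,{}_jx')=\bigoplus_{a\in I(i,j)}Z(j)(ax,x'),
\]
and \eqref{eq:iota} remains valid when one of $u,f,v$ is an element of $Z$.

\begin{thm}\label{thm:glue}
Let $Z$ be an $X'$-$X$-bimodule satisfying {\rm(S1)}. Then
\[
-\Lox\Gr Z\colon\calD(\Gr X')\to\calD(\Gr X)
\]
is an equivalence if and only if $Z$ is standard. Consequently $\Gr X'$ and $\Gr X$ are derived equivalent whenever $X'\approx X$.
\end{thm}

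\begin{proof}
We check (K1). By \eqref{eq:iota}, the left $X(j)$-module $(\Gr X)({}_ix,\iota_j-)$ is the direct sum of the representable modules $X(j)(ax,-)$. Hence
\[
(\iota_{j!}N)({}_ix)\cong\bigoplus_{a\in I(i,j)}N(ax)
\]
for every right $X(j)$-module $N$. So $\iota_{j!}$ preserves quasi-isomorphisms, and $z\mapsto\iota_j(z)$ induces an isomorphism
\[
\iota_{j!}Z(j)(-,x')\cong(\Gr Z)(-,{}_jx').
\]
The functors $\iota_j^*$ preserve coproducts and jointly detect acyclic modules. By (S1) and adjunction, the modules $(\Gr Z)(-,{}_jx')$ are therefore compact generators of $\calD(\Gr X)$.

Let $x'\in X'(i)$ and $y'\in X'(j)$, and let $\pi\colon p\to Z(i)(-,x')$ be a resolution. By adjunction, \eqref{eq:iota} and the compactness of $p$,
\begin{align*}
\calD(\Gr X)\bigl((\Gr Z)(-,{}_ix'),(\Gr Z)(-,{}_jy')[n]\bigr)
&\cong\calD(X(i))\Bigl(p,\bigoplus_aZ(j)(a-,y')[n]\Bigr)\\
&\cong\bigoplus_a\calD(X(j))\bigl(a_!p,Z(j)(-,y')[n]\bigr),
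\end{align*}
where $a$ runs over $I(i,j)$. For a cocycle $g\in X'(j)(ax',y')$ we have $g\circ\iota_i(z)=g\,a(z)$. So the map in (K1) for $\Gr Z$ is the direct sum over $a$ of the composites
\begin{align*}
H^nX'(j)(ax',y')&\longrightarrow\calD(X(j))\bigl(Z(j)(-,ax'),Z(j)(-,y')[n]\bigr)\\
&\xrightarrow{\ -\circ\pi^a\ }\calD(X(j))\bigl(a_!p,Z(j)(-,y')[n]\bigr).
\end{align*}
The first arrow is bijective by (S1). The second is bijective for all $y'$ and $n$ if and only if the cone of $\pi^a$ has no non-zero morphism to any $Z(j)(-,y')[n]$. This cone is compact, so by (K3) the condition means that it is zero. This is (S2).
\end{proof}

\section{Zigzag chains of standard derived equivalences}

In this section we prove Theorem \ref{C}. For single dg categories, the passage between quasi-functors and spans of dg functors is familiar from \cite{To}. We use a variant of Drinfeld's dg category of morphisms \cite{Dr}, which involves no choices and so inherits a colax structure. Spans are then composed as in Brown's categories of fibrant objects \cite{Br}.

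\begin{lem}\label{lem:span}
If there is a quasi-equivalence $X'$-$X$-bimodule $E$, then there are trivial fibrations $X'\leftarrow Y\to X$.
\end{lem}

\begin{proof}
The objects of $Y(i)$ are the triples $(x,x',e)$, where $e\in E(i)(x,x')$ is a $0$-cocycle defining a quasi-isomorphism $x^\wedge\to E(i)(-,x')$. A morphism $(x,x',e)\to(y,y',f)$ of degree $n$ is a triple
\[
(u,u',h)\in X(i)(x,y)^n\oplus X'(i)(x',y')^n\oplus E(i)(x,y')^{n-1}.
\]
The formulas
\begin{align*}
d(u,u',h)&=(du,\ du',\ u'e-fu-dh),\\
(v,v',l)(u,u',h)&=(vu,\ v'u',\ lu+(-1)^{|v|}v'h)
\end{align*}
make $Y(i)$ a dg category. Define $Y(a)$ by applying $a$ to all entries of objects and morphisms. By (S2), $(ax,ax',a(e))$ is again an object. Take $(\eta,\eta,0)$ and $(\theta_{b,a},\theta_{b,a},0)$ as structure morphisms. They are cocycles by \eqref{eq:bimod} for $z=e$, and natural by \eqref{eq:bimod} for $z=h$. The axioms of a colax functor hold entry by entry.

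The projections to $X$ and $X'$ are strict and surjective on morphism complexes. They are surjective on objects because $E$ is a quasi-equivalence bimodule. Up to shift and sign, their kernels on morphism complexes are the cones of
\[
X'(i)(x',y')\xrightarrow{\ \cdot\,e\ }E(i)(x,y')\quad\text{and}\quad
X(i)(x,y)\xrightarrow{\ f\,\cdot\ }E(i)(x,y'),
\]
respectively. The second map is a quasi-isomorphism by the condition on $f$. The first is one by (K1), since $e$ identifies $\calD(X(i))(E(i)(-,x'),E(i)(-,y')[n])$ with $H^nE(i)(x,y')$.
\end{proof}

\begin{thm}\label{thm:zigzag}
The following are equivalent for colax functors $X$ and $X'$.
\begin{enumerate}
\item[(a)] $X'\approx X$.
\item[(b)] There are trivial fibrations $X'\leftarrow Y\to T$ with $T$ a tilting colax functor for $X$.
\item[(c)] There is a colax functor $Y$ with $X'\both Y\both X$.
\end{enumerate}
Moreover, any $Y$ as in {\rm(b)} satisfies {\rm(c)}.
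\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Call two colax functors \emph{linked} if they are the targets of trivial fibrations with a common source. Pullbacks of strict $1$-morphisms exist and are computed at each $i$ separately. Trivial fibrations are stable under pullback and composition. So being linked is an equivalence relation.

Choose a perfect hull for each term of a zigzag chain from $X'$ to $X$. Neighboring hulls are linked by Lemmas \ref{lem:ext} and \ref{lem:span}. Thus there are trivial fibrations $P'\leftarrow W\to P$, where $P'$ and $P$ are the hulls of $X'$ and $X$.

Let $Y(i)\subseteq W(i)$ be the full subcategory of objects lying over $X'(i)$. Let $T(i)\subseteq P(i)$ be the full subcategory formed by their images. By strictness these define colax functors, and $X'\leftarrow Y\to T$ are trivial fibrations. The composite $Y\to X'\to P'$ is a Morita morphism. By two-out-of-three, so is $Y\to W$, hence so are $Y\to P$ and $T\to P$. Therefore $T$ is tilting.

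(b)$\Rightarrow$(c). Take a perfect hull $P$ containing $T$. Apply Corollary \ref{cor:cospan} to $Y\to X'$ and to $Y\to P\leftarrow X$.

(c)$\Rightarrow$(a) is clear.
\end{proof}

\section{Symmetry of standard derived equivalences}

In this section we give two conditions under which a zigzag chain can be replaced by a single standard derived equivalence.

\subsection{Cofibrant colax functors}
We call a colax functor \emph{cofibrant} if every trivial fibration onto it has a strict section.

\begin{thm}\label{thm:cof}
If $X'$ is cofibrant and $X'\approx X$, then $X'\both X$. Every colax functor $X$ admits a trivial fibration $QX\to X$ with $QX$ cofibrant.
\end{thm}

\begin{proof}
Take $X'\leftarrow Y\to T$ as in Theorem \ref{thm:zigzag}, and a perfect hull $P$ containing $T$. A strict section $X'\to Y$ is a Morita morphism. So we get Morita morphisms $X'\to P\leftarrow X$, and Corollary \ref{cor:cospan} applies.

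Colax functors and strict $1$-morphisms are the models and homomorphisms of a finitary many-sorted essentially algebraic theory. Its sorts are the objects, and the morphisms of each degree, of each $X(i)$. Their category is therefore locally finitely presentable, and the evaluation $X\mapsto X(i)$, which preserves limits and filtered colimits, has a left adjoint $L_i$ (see \cite{AR}). A dg functor is surjective on objects and a surjective quasi-isomorphism on morphism complexes if and only if it has the right lifting property with respect to Tabuada's set $S$ of generating cofibrations \cite{Ta}. So trivial fibrations are characterized by the right lifting property with respect to the set $\bigcup_iL_i(S)$. The small object argument factors the morphism from the initial object to $X$ through a trivial fibration $QX\to X$, where strict $1$-morphisms from $QX$ lift along all trivial fibrations. In particular $QX$ is cofibrant.
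\end{proof}

Thus the one colax functor $QX$ serves as the middle term in Theorem \ref{thm:zigzag}(c) for any two members of the $\approx$-class of $X$.

\subsection{Pseudofunctors}
When $X$ is a pseudofunctor, $X'$-$X$-bimodules are modules over a Grothendieck construction. This allows us to transport them along quasi-equivalences.

\begin{lem}\label{lem:descent}
Let $(F,\psi)\colon Y'\to X'$ and $(G,\rho)\colon Y\to X$ be equivariant $1$-morphisms whose components are quasi-equivalences. Assume that $X$ and $Y$ are pseudofunctors, and that each $G(i)\op\ox F(i)$ induces quasi-isomorphisms on morphism complexes. Then $Y'\sd Y$ implies $X'\sd X$.
\end{lem}

\begin{proof}
The dg categories $S(i)=X(i)\op\ox X'(i)$ form a colax functor $S=X\op\ox X'$, with structure morphisms $\eta^{-1}\ox\eta$ and $\theta^{-1}\ox\theta$. The equations \eqref{eq:bimod} can be written as
\[
\eta\cdot1_i(z)\cdot\eta^{-1}=z,\qquad\theta_{b,a}\cdot(ba)(z)\cdot\theta_{b,a}^{-1}=b(a(z)).
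\]
Hence $X'$-$X$-bimodules are the same as left dg $\Gr S$-modules. Explicitly, $f\in S(j)(as,s')$ acts on $z\in Z(i)(s)$ by $z\mapsto Z(j)(f)(a(z))$, and the two equations express that this action is unital and associative. Conversely, one recovers $Z(i)$ by restriction along $\iota_i$, and $z\mapsto a(z)$ as the action of $1_{as}$ in the summand indexed by $a$. The same description applies to $Y'$-$Y$-bimodules.

The $1$-morphism $H=G\op\ox F\colon Y\op\ox Y'\to S$ is equivariant, with structure morphisms $\rho_a^{-1}\ox\psi_a$. Its components are quasi-equivalences. It induces a dg functor $\Gr H$, given on the summand indexed by $a$ by $f\mapsto H(f)(\rho_a^{-1}\ox\psi_a)$. This formula shows that $\Gr H$ is a quasi-isomorphism on morphism complexes. It is dense on $H^0$ because the $H(i)$ are. So restriction along $\Gr H$ is an equivalence between the derived categories of left modules. In terms of bimodules, this restriction is $Z\mapsto{}_FZ_G$.

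A standard $Y'$-$Y$-bimodule is therefore joined to some ${}_FZ_G$ by quasi-isomorphisms commuting with the structure maps. Conditions (S1) and (S2) are invariant under these. So ${}_FZ_G$ is standard, and $Z$ is standard by Lemma \ref{lem:res}.
\end{proof}

\begin{lem}\label{lem:flatres}
For each pseudofunctor $X$ there are a $\kk$-flat functor $\widetilde X$ from $I$ to dg categories and an equivariant $1$-morphism $G\colon\widetilde X\to X$ whose components are quasi-equivalences.
\end{lem}

\begin{proof}
We first use the usual strictification. Let $X^s(j)$ have as objects the pairs $(a,x)$ with $a\colon i\to j$ and $x\in X(i)$, and put $X^s(j)((a,x),(a',y))=X(j)(ax,a'y)$. Setting
\[
X^s(b)(a,x)=(ba,x),\qquad X^s(b)(f)=\theta_{b,a'}^{-1}\,b(f)\,\theta_{b,a}
\]
defines a functor $X^s$. The dg equivalences $(a,x)\mapsto ax$, together with $\rho_b=\theta_{b,a}^{-1}$, form an equivariant $1$-morphism $X^s\to X$. Let $\widetilde X$ be the composite of $X^s$ with a functorial cofibrant replacement of dg categories \cite{Ta}. The morphism complexes of a cofibrant dg category are cofibrant \cite[Proposition 2.3]{To}, hence h-flat.
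\end{proof}

We call $X$ and $X'$ \emph{Tor-independent} if all the canonical morphisms
\[
X(i)(x,y)\Lox_\kk X'(i)(x',y')\to X(i)(x,y)\ox_\kk X'(i)(x',y')
\]
are invertible in $\calD(\kk)$. This holds if one of $X,X'$ is $\kk$-flat.

\begin{thm}\label{thm:pseudo}
Let $X$ be a pseudofunctor and $X'$ a colax functor, and assume that they are Tor-independent. Then $X'\approx X$ implies $X'\sd X$. In particular, $X\sd X'$ implies $X'\sd X$.
\end{thm}

\begin{proof}
Take $G\colon\widetilde X\to X$ as in Lemma \ref{lem:flatres}. By Corollary \ref{cor:cospan} we have $X'\approx\widetilde X$. Theorem \ref{thm:zigzag} gives a trivial fibration $F\colon Y\to X'$ with $Y\sd\widetilde X$. Since $\widetilde X$ is $\kk$-flat, Lemma \ref{lem:descent} applies to $F$ and the identity of $\widetilde X$, and gives $X'\sd\widetilde X$. By Tor-independence it then applies to the identity of $X'$ and $G$, and gives $X'\sd X$.
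\end{proof}

\section{Examples}

In this section we show that neither hypothesis of Theorem \ref{thm:pseudo} can be omitted, and that general derived equivalences do not glue. Let $\calV$ be a small model of the dg category of bounded complexes of finitely generated free $\kk$-modules. It is $\kk$-flat.

A dg coalgebra $V$ in $\calV$ defines a colax functor $X_V$ with $X_V(i)=\calV$ and $X_V(a)=V\ox-$ for all $i$ and $a$. Here $\eta$ is induced by the counit and $\theta$ by the comultiplication. This way of obtaining colax functors from comonads is taken from \cite{As1}.

\subsection{Flat colax functors}

\begin{exm}\label{exm:colax}
Let $I$ be non-empty and $\kk\neq0$. Let $V=\kk v\oplus\kk w$ with $|v|=0$ and $dv=w$. This contractible complex is a dg coalgebra with
\[
\Delta v=v\ox v,\qquad\Delta w=w\ox v+v\ox w,\qquad\varepsilon v=1,\qquad\varepsilon w=0.
\]
Put $X=X_V$ and $X'=X_0$, where $0$ is the zero coalgebra.

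The regular bimodules of $\calV$, with all maps $z\mapsto a(z)$ zero, form an $X$-$X'$-bimodule $E$. It satisfies (S2), because the source and target of each $\pi^a$ are acyclic. So $E$ is a quasi-equivalence bimodule, and $X\sd X'$.

Conversely, let $Z$ be any $X'$-$X$-bimodule and $z\in Z(i)(x,x')$. By \eqref{eq:bimod} we have $z\eta=0$, where $\eta\colon V\ox x\to x$. But $\eta$ has the right inverse $v\ox-$ in $\calV$, a morphism of degree $0$ that need not be a cocycle. Hence $z=0$. Thus $Z=0$, and $X'\not\sd X$.

Lemma \ref{lem:span}, applied to $E$, gives a colax functor $Y$ whose morphism complexes are bounded complexes of finitely generated free modules. By Corollary \ref{cor:cospan} we have $X'\sd Y\sd X$. So transitivity also fails among $\kk$-flat colax functors.
\end{exm}

The next example shows that in Theorem \ref{thm:pseudo} it is not enough for the structure morphisms of $X$ to be homotopy equivalences, even when $X'$ is a constant functor.

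\begin{exm}\label{exm:square}
Let $\kk\ne0$, and let $I$ be the commutative square with arrows
\[
1\xrightarrow{a}2\xrightarrow{b}4,\qquad1\xrightarrow{a'}3\xrightarrow{b'}4,\qquad c=ba=b'a'.
\]
Let $J$ have a basis $v_0,v_1,w$ with $|v_0|=|v_1|=0$ and $dv_0=w=-dv_1$. The coordinate functions $\varepsilon_0,\varepsilon_1\colon J\to\kk$ of $v_0,v_1$ are homotopy equivalences. Let $X'$ be the constant functor with value $\calV$. Define $X$ by $X(i)=\calV$ and
\[
X(c)=J\ox-,\qquad\theta_{b,a}=\varepsilon_0,\qquad\theta_{b',a'}=\varepsilon_1,
\]
all other functors and structure morphisms being identities.

Put $F(1)=J\ox-$, $\psi_a=\varepsilon_0$ and $\psi_{a'}=\varepsilon_1$, and take identities for all other components of $F$ and $\psi$. This is a $1$-morphism $X\to X'$ consisting of quasi-equivalences and homotopy equivalences. The restriction of the regular bimodule of $X'$ along it satisfies (S1) and (S2). So $X\sd X'$.

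For an $X'$-$X$-bimodule $Z$ and an element $z$ of $Z(1)$, \eqref{eq:bimod} gives
\[
b(a(z))\,\varepsilon_0=c(z)=b'(a'(z))\,\varepsilon_1 .
\]
Multiplying on the right by $v_0\ox-$ yields $b(a(z))=0$. If $Z$ were standard, then $z\mapsto b(a(z))$ would be a quasi-isomorphism by (S2). Then $Z(1)$ would be acyclic, contradicting (S1). Hence $X'\not\sd X$.
\end{exm}

\subsection{Dg categories that are not flat}
For dg categories we use $\sd$ in the sense of constant functors on the one-morphism category.

\begin{exm}\label{exm:nonflat}
Assume that $\kk$ is not von Neumann regular. We construct dg categories with
\[
\calA\sd\calA',\qquad\calA'\sd\calB\sd\calA,\qquad\calA'\not\sd\calA.
\]
Some localization of $\kk$ at a maximal ideal is not a field. For dg categories over this localization, modules and bimodules are the same over it as over $\kk$. So we may assume that $\kk$ is local, with maximal ideal $\mathfrak m\ne0$. Choose $0\ne t\in\mathfrak m$ and put $U=\kk/(t)$. Then
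\[
\Tor_1^\kk(U,U)=(t)/(t^2)\ne0.
\]
Let $R\to U$ be a free resolution, and let $\Phi$ be a free module of infinite rank in degree $0$.

For complexes $N,L$, define a dg category $\calE=\calE(N,L)$ with objects $1,2,3$ as follows. Put $\calE(i,i)=\kk$, $\calE(i,j)=0$ for $i>j$, and
\[
\calE(1,2)=L\oplus\Phi,\qquad\calE(2,3)=N\oplus\Phi,\qquad\calE(1,3)=(N\ox L)\oplus\Phi,
\]
with composition $(n,\varphi)(l,\varphi')=(n\ox l,0)$. Set
\[
\calA=\calE(R,U),\qquad\calA'=\calE(U,R),\qquad\calB=\calE(R,R).
\]
There are quasi-equivalences $\calA'\leftarrow\calB\to\calA$, so $\calA'\sd\calB\sd\calA$ by Corollary \ref{cor:cospan}.

Let $C$ be the mapping cylinder of $R\to U$. The inclusions $R\to C\leftarrow U$ are degreewise split quasi-isomorphisms. They make $\calE(C,C)$ an $\calA$-$\calA'$-bimodule. Let $W$ be the sub-bimodule obtained by replacing $C\ox C$ with $R\ox C+C\ox R$ in the component $(1,3)$. Both inclusions
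\[
R\ox U\subseteq R\ox C\subseteq R\ox C+C\ox R
\]
are quasi-isomorphisms, since their cokernels $R\ox(C/U)$ and $(C/R)\ox R$ are acyclic. The same holds with the factors interchanged. So $\calA(i,j)\to W(i,j)\leftarrow\calA'(i,j)$ are quasi-isomorphisms for all $i,j$. By (K1), $\calA\sd\calA'$.

To exclude the other direction, we need the following claim. It is the reason for adding $\Phi$.

\begin{clm}
If $N\in\per\calA$ has graded endomorphism algebra $\kk$, concentrated in degree $0$, then $N$ is isomorphic to a shift of a representable module.
\end{clm}

Indeed, the modules $1^\wedge,2^\wedge,3^\wedge$ give a semiorthogonal decomposition of $\per\calA$ into three copies of $\per\kk$. So $N$ is represented by a twisted complex $\bigoplus_iV_i\ox i^\wedge$, with $V_i\in\calV$ and twisting components in $\Hom_\kk(V_i,V_j)\ox\calA(i,j)$ for $i<j$. As $\kk$ is local, we may assume that the differentials of the $V_i$ vanish modulo $\mathfrak m$. The twisting components involve only finitely many basis elements of $\Phi$. Let $\Phi_1$ be spanned by the others. By the definition of the composition, $\Hom_\kk(V_i,V_j)\ox\Phi_1$ is a direct summand of the complex $\End_\calA(N)$ for $i<j$. Its cohomology is thus finitely generated, so $\Hom_\kk(V_i,V_j)$ is acyclic. Reducing modulo $\mathfrak m$ shows that $V_i=0$ or $V_j=0$. Hence just one $V_i$ is non-zero. Its endomorphism complex is homotopy equivalent to $\kk$, so it has total rank one. This proves the claim.

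Suppose now that $Z$ is a standard $\calA'$-$\calA$-bimodule. By the claim, $Z(-,j)\cong\sigma(j)^\wedge[n_j]$ for some $\sigma(j)$ and $n_j$. In both $\calA$ and $\calA'$, the complex of morphisms from $i$ to $j$ is acyclic exactly when $i>j$. So $\sigma$ is strictly increasing, that is, $\sigma=\mathrm{id}$. Both $\calA(2,3)$ and $\calA'(2,3)$ have cohomology only in degree $0$, so $n_2=n_3$. After shifting $Z$ we have $n_2=n_3=0$. For $j=2,3$ choose $0$-cocycles $z_j\in Z(j,j)$ giving the isomorphisms $j^\wedge\cong Z(-,j)$. By this choice and (K1), the maps
\[
\calA'(2,3)\xrightarrow{\ \cdot\,z_2\ }Z(2,3)\xleftarrow{\ z_3\,\cdot\ }\calA(2,3),\qquad
\calA(1,3)\xrightarrow{\ z_3\,\cdot\ }Z(1,3)
\]
are quasi-isomorphisms. Consider the morphism
\[
\mu\colon Z(2,3)\Lox_\kk\calA(1,2)\to Z(1,3)
\]
in $\calD(\kk)$ given by the right action. Using $z_3$, we identify $\mu$ with the composition of $\calA$. So $H^{-1}\mu$ is an isomorphism between two copies of $\Tor_1^\kk(U,U)\neq0$. Using $z_2$, we see that $\mu$ factors through the ordinary tensor product
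\[
\calA'(2,3)\ox\calA(1,2)=(U\oplus\Phi)\ox(U\oplus\Phi),
\]
which is concentrated in degree $0$. So $H^{-1}\mu=0$, a contradiction.
\end{exm}

We can now complete the proof of Theorem \ref{D}.

\begin{thm}\label{thm:sharp}
Let $I$ be non-empty and $\kk\ne0$. On $\kk$-flat colax functors, $\sd$ is neither symmetric nor transitive. On pseudofunctors, $\sd$ coincides with $\approx$ if $\kk$ is von Neumann regular, and is neither symmetric nor transitive otherwise.
\end{thm}

\begin{proof}
The first assertion is Example \ref{exm:colax}. If $\kk$ is von Neumann regular, its localizations at maximal ideals are fields. So every complex is h-flat, and Theorem \ref{thm:pseudo} applies. Otherwise, take the constant functors on $I$ with values $\calA,\calA',\calB$ from Example \ref{exm:nonflat}. A standard bimodule between dg categories gives one between the constant functors, by putting $a(z)=z$. Conversely, a standard bimodule between the constant functors gives one between the dg categories, by evaluation at any object of $I$.
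\end{proof}

\subsection{Derived equivalences that do not glue}
In the last two examples the colax functors are derived equivalent, but their Grothendieck constructions are not. By Theorem \ref{thm:glue}, they are not joined by any zigzag chain of standard derived equivalences.

\begin{exm}
Let $\kk$ be any field and $I$ the one-morphism category. Let $B$ be the dg endomorphism algebra of a minimal projective resolution of the sum of the three indecomposable representations of the quiver $1\to2$. Then $K_0(\per B)\cong\mathbb Z^2$. The graded algebra $H^*B$ has $\kk^3$ as a retract, so $K_0(\per H^*B)$ has rank at least $3$. Hence $B$ and $H^*B$ are not derived equivalent.

For a finite-dimensional dg coalgebra $V$, the object $\kk$ generates $\calD(\Gr X_V)$, and its endomorphism dg algebra is the dual of $V$. Choose $V$ so that this dg algebra is $B$. Then $\Gr X_V$ and $\Gr X_{H^*V}$ are derived equivalent to $B$ and $H^*B$, respectively. On the other hand, under $\calD(\calV)\simeq\calD(\kk)$ the colax functor $\calD(X_V)$ is the comonad $V\ox-$. The coalgebras $V$ and $H^*V$ are isomorphic in the monoidal category $\calD(\kk)$. So $X_V$ and $X_{H^*V}$ are derived equivalent.
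\end{exm}

\begin{exm}
Let $\kk$ be a field of characteristic $2$ and $I=\{1,g\}$ the group of order two. Put $\Lambda=\kk[s]/(s^2)$. Let $K$ be the complex with $\Lambda$ in every degree and differential $s$, and let $A=\End_\Lambda(K)$. Then $H^*A=\kk[u^{\pm1}]$ with $|u|=1$. So every object of $\calD(A)$ is a coproduct of shifts of $A$. The central cocycle $s\in A$ is nilpotent, hence zero in $H^0A$. It therefore acts as zero on every object of $\calD(A)$.

For $c\in\{1,1+s\}$, let $X^c$ be the pseudofunctor with value $A$ in which both group elements act as the identity, $\theta_{g,g}=c$, and the other structure morphisms are identities. By the previous paragraph, $\calD(X^1)$ and $\calD(X^{1+s})$ coincide.

Put $\Gamma_c=\Lambda[g]/(g^2-c)$. The orbit dg algebra is
\[
\Gr X^c=A\ox_\Lambda\Gamma_c=\End_{\Gamma_c}(K\ox_\Lambda\Gamma_c).
\]
Here $K\ox_\Lambda\Gamma_c$ is a complete resolution of $\Gamma_c/(s)$ over the self-injective algebra $\Gamma_c$. So $\per\Gr X^c$ is equivalent to the thick closure of $\Gamma_c/(s)$ in the stable category of finite-dimensional $\Gamma_c$-modules (see \cite[4.3]{Ke}). With $y=1+g$ we have
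\[
\Gamma_{1+s}=\kk[y]/(y^4),\qquad\Gamma_1=\kk[s,y]/(s^2,y^2).
\]
The first algebra has only finitely many indecomposable modules. Over the second, let $N_n=\kk^n\oplus\kk^n$, where $y$ and $s$ kill the second summand and map the first to the second by the identity matrix and by a nilpotent Jordan block, respectively. The $N_n$ are indecomposable, non-projective and pairwise non-isomorphic, and they are iterated extensions of $N_1=\Gamma_1/(s)$. So $\per\Gr X^1$ has infinitely many indecomposable objects up to isomorphism, while $\per\Gr X^{1+s}$ has finitely many. Hence the two orbit dg algebras are not derived equivalent.
\end{exm}

\end{document}
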